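\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\p{\partial}
\def\expec{\mathbb E}
\def\Src{\mathcal X}
\def\M{\mathcal M}
\def\F{\mathcal F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\|#1 \right\|}

\begin{document}
\title[Passive imaging on complete manifolds]{Passive imaging with white noise on complete manifolds and with hidden sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a Riemannian manifold $(N,g)$ from one realization of the solution to $\p_t^2u-\Delta_gu=\chi W$, observed on an open set $\Src$. Here $W$ is white noise and the amplitude $\chi$ is unknown. Helin, Lassas, Oksanen and Saksala showed that the empirical correlations of $u$ determine a non-trapping metric on $\R^n$, $n\ge3$, that is Euclidean outside a compact set, provided that the noise acts on $\Src$. We remove all these geometric hypotheses: the conclusion holds on every complete connected manifold of dimension $n\ge2$, compact or not. In this generality the assumption that the noise acts somewhere on $\Src$ cannot be dropped. We show that it can be dropped when $n$ is even and $\Src$ lies in a Euclidean end of $N$. The sources may then be hidden anywhere inside the unknown medium, and one frequency band, however narrow, suffices. The proof continues the spectral density of the record to the Riemann surface of the logarithm.
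\end{abstract}
\maketitle

\section{Introduction}

A medium that is permanently shaken by ambient noise can be probed without a controlled source: one records the resulting waves and correlates the records. Helin, Lassas, Oksanen and Saksala \cite{HLOS} proved that this procedure can recover a medium exactly. Their theorem has hypotheses of two kinds. Those of the first kind make waves decay: the medium is a non-trapping metric on $\R^n$, $n\geq3$, that is Euclidean outside a compact set. The second kind requires the noise to act at the receivers. In this paper we remove the first altogether, and we examine how far the second is needed.

Fix a non-empty smooth manifold $\Src$ of dimension $n\ge2$, the set of receivers. Fix also a real $\chi_0\in C^\infty(\R)$ with $\chi_0(t)=0$ for $t\le0$ and $\chi_0(t)=1$ for $t\ge1$. A \emph{model} $\M$ consists of
\begin{enumerate}[(i)]
\item a smooth, connected, complete Riemannian manifold $(N,g)$ without boundary, containing $\Src$ as an open submanifold,
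\item a bounded real function $\kappa\in C^\infty(N)$,
\item a Gaussian white noise $W$ on $(\R\times N,\,dt\,dV_g)$.
\end{enumerate}
We put $\chi(t,x)=\chi_0(t)\kappa(x)$ and $\Box_g=\p_t^2-\Delta_g$, and let $u$ solve
\begin{equation}\label{eq:problem}
\Box_gu=\chi W\quad\text{in }\R\times N,\qquad u=0\quad\text{for }t<0.
\end{equation}
The data are the empirical correlations
\begin{equation}\label{eq:data}
C_T(t_1,x_1,t_2,x_2)=\frac1T\int_0^Tu(t_1+s,x_1)\,u(t_2+s,x_2)\,ds,\qquad T>0,
\end{equation}
regarded as generalized functions on $((0,\infty)\times\Src)^2$.

\begin{definition}
The correlations \emph{determine the manifold almost surely} in a class of models if every model $\M$ of the class has an event $\Omega_\M$ of probability one with the following property. If $\omega_j\in\Omega_{\M_j}$, $j=1,2$, and $C_T^{\M_1}(\omega_1)=C_T^{\M_2}(\omega_2)$ for all $T>0$, then $(N_1,g_1)$ and $(N_2,g_2)$ are isometric.
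\end{definition}

The exceptional set of a model is thus not allowed to depend on the competing model. Our first result has no geometric hypothesis.

\begin{theorem}\label{th:main}
Let $n\ge2$. The correlations determine the manifold almost surely in the class of all models for which $\kappa$ does not vanish identically on $\Src$.
\end{theorem}

This contains \cite[Theorem 1]{HLOS}. (There the noise is white with respect to the Lebesgue measure, which amounts to replacing $\kappa$ by $|g|^{1/4}\kappa$.) It also covers trapping metrics, surfaces, closed manifolds, arbitrary ends, and noise that fills the whole manifold. Neither $\kappa$ nor $g|_\Src$ is assumed known.

In \cite{HLOS} the manifold is recovered from the limit of $C_T$ as $T\to\infty$. No such limit can be expected here. On a closed manifold, for instance, the spatial mean of $u$ is an integrated Brownian motion, with variance of order $t^3$. We find instead that suitable components of $C_T$ have deterministic \emph{logarithmic} means, see Theorem \ref{th:stability}.

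We turn to sources that need not meet the receivers. Fix $\rho>0$ and write $E=\{x\in\R^n:|x|>\rho\}$. We say that $(N,g)$ \emph{has the Euclidean end $E$} if $N$ is the disjoint union of $E$ and a compact submanifold $N_0$ with smooth boundary, and $g$ is Euclidean on $E$. Every metric on $\R^n$ that is Euclidean for $|x|>\rho$ is an example.

\begin{theorem}\label{th:hidden}
Let $n\ge2$ be even and let $\Src\subset E$ be open. The correlations determine the manifold almost surely in the class of all models with the Euclidean end $E$ and with $\kappa\in C_0^\infty(N)$, $\kappa\not\equiv0$.
\end{theorem}

Here the noise may be confined to a small unknown set deep inside $N_0$, and trapping is allowed. The proof needs the spectral density of the record only on one interval of frequencies, see Theorem \ref{th:deterministic}. Some restriction is necessary once the sources leave the receivers:

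\begin{theorem}\label{th:counter}
For every $n\ge2$ there are two models, with non-isometric metrics on $\R\times S^{n-1}$ and a common $\kappa\in C_0^\infty$, $\kappa\not\equiv0$, whose solutions $u$ coincide on $(0,\infty)\times\Src$ for every realization of the noise.
\end{theorem}

We do not know whether Theorem \ref{th:hidden} holds for odd $n$, or for receivers that lie inside $N_0$ and away from the noise. For odd $n$ we prove only a weaker statement, in which the experiment may be repeated.

\begin{proposition}\label{prop:odd}
Let $n\ge2$ and let $\Src\subset E$ be open. Consider two models with the Euclidean end $E$, with $\kappa_j\not\equiv0$ and $\kappa_j|_E=0$. If $\expec C_T^{\M_1}=\expec C_T^{\M_2}$ for all $T>0$, then the manifolds are isometric.
\end{proposition}

\subsection{Outline of the paper}
Section \ref{sec:direct} treats the direct problem. In Section \ref{sec:stability} we exhibit three statistics of the record that have deterministic limits. Section \ref{sec:reduction} uses them to prove Theorem \ref{th:main} and to reduce Theorem \ref{th:hidden} to a deterministic problem. That problem is solved in Section \ref{sec:deterministic}, where Proposition \ref{prop:odd} is also proved. Section \ref{sec:counter} contains the proof of Theorem \ref{th:counter}. The results that we quote are stated in the appendix.

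\subsection{Previous literature}
The monograph \cite{GP} surveys imaging with ambient noise. Correlating a response with a white noise input is a classical way to find an impulse response. It was used for the wave equation in \cite{HLO} and, in one space dimension, in \cite{BHKOR}. In these two papers the input is recorded. In \cite{HLOS}, the closest earlier work, it is not, and statistical stability is derived from local energy decay.

We take two things from \cite{HLOS}. One is the use of non-radiating test functions $\Box_gh$. The other is the deterministic uniqueness theorem, Theorem \ref{th:HLOS} below, which rests on the Boundary Control method \cite{Bel,BK}. The idea of extracting local statistics from one realization by averaging over high frequencies goes back to \cite{LPS}. Logarithmic averaging is familiar from almost sure central limit theorems \cite{LP}.

Fewer results allow unknown sources inside an unknown medium. In \cite{AHN} the data are assumed to give the imaginary part of the Green's function. M\"uller and Hohage \cite{MH} recover a potential at a fixed frequency in the presence of interior sources of unknown strength. They use two surrounding surfaces and additional exterior sources with a known, non-degenerate covariance. Theorem \ref{th:hidden} needs no exterior sources. Obstacles in a known background are treated in \cite{HL}, and deterministic passive measurements on closed manifolds in \cite{FK}. The resolvent on the other sheets of the logarithmic surface was expressed through the scattering matrix by Christiansen and Hislop \cite{CH}, and our formula \eqref{eq:Rzeta} is of that type. We have not seen such identities applied to passive imaging.

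For controlled sources disjoint from the receivers, uniqueness is known under lower bounds on eigenfunctions \cite{LO,Yli}. Ylinen \cite{Yli} also showed that it fails for general closed manifolds, using warped products and transfer matrices of binary words. Theorem \ref{th:counter} is a simple non-compact instance of the same mechanism, and we claim no novelty for the method.

\section{The direct problem}\label{sec:direct}

We write $\pair{\cdot,\cdot}$ for the complex bilinear pairing induced by $dt\,dV_g$. Generalized functions act on densities, so the equality of two records on $\Src$ makes sense without reference to a metric. White noise is a random distribution $W$ such that, for real test functions $\psi$, the variable $\pair{W,\psi}$ is a centered Gaussian with variance $\norm{\psi}_{L^2}^2$. By this isometry $\pair{W,\psi}$ is defined almost surely for each $\psi\in L^2(\R\times N)$.

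For $f\in C_0^\infty(\R\times N)$, let $w^f$ and $v^f$ be the solutions of $\Box_gw=f$ and $\Box_gv=f$ that vanish for $t\ll0$ and $t\gg0$, respectively. The local source-to-solution map of an open set $U\subset N$ is
$$
\Lambda_Uf=w^f|_{(0,\infty)\times U},\qquad f\in C_0^\infty((0,\infty)\times U).
$$
As $N$ is complete, $\Delta_g$ is essentially self-adjoint, and
\begin{equation}\label{eq:duhamel}
v^f(t)=\int_t^\infty\frac{\sin((s-t)\sqrt{-\Delta_g})}{\sqrt{-\Delta_g}}f(s)\,ds.
\end{equation}
In the norm of $L^2(N)$ this gives
\begin{equation}\label{eq:energy}
\|v^f(t)\|\le\int_t^\infty(s-t)\norm{f(s)}ds,\qquad \|\p_tv^f(t)\|\le\int_\R\norm{f(s)}ds.
\end{equation}
We also use \eqref{eq:duhamel} to define $v^f$ when $f$ merely decays rapidly as $t\to\infty$.

For a test function $f$, finite speed of propagation shows that $\chi v^f$ is again a test function. The solution of \eqref{eq:problem} is therefore given, for every realization, by
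\begin{equation}\label{eq:duality}
\pair{u,f}=\langle W,\chi v^f\rangle.\qquad\text{In particular,}\quad\pair{u,\Box_gh}=\pair{W,\chi h}
\end{equation}
for test functions $h$. Write $f_s(t,x)=f(t-s,x)$. The function $s\mapsto\pair{u,f_s}$ is smooth, and \eqref{eq:data} means that
$$
\pair{C_T,f\otimes h}=\frac1T\int_0^T\pair{u,f_s}\pair{u,h_s}ds.
$$
Letting $T\to0$ we recover $u\otimes u$. Hence
\begin{equation}\label{eq:sign}
C_T^{\M_1}=C_T^{\M_2}\ \text{for all }T>0\quad\Longrightarrow\quad u_1=\pm u_2\ \text{on }(0,\infty)\times\Src.
\end{equation}
All the statistics below are even in $u$, so they are functions of the data.

\section{Statistical stability without energy decay}\label{sec:stability}

The first goal of this section is the following theorem.

\begin{theorem}\label{th:stability}
Consider any model, and let $f,h\in C_0^\infty((0,\infty)\times\Src)$ be real. Then, almost surely,
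$$
\lim_{T\to\infty}\frac1{\log T}\int_1^T\pair{C_r,\p_tf\otimes\Box_gh}\frac{dr}r=\pair{\Lambda_\Src(\kappa^2h),\p_tf}.
$$
\end{theorem}

Denote the right-hand side by $c$. Choose $\ell\ge1$ so that $f$ and $h$ are supported in $\{t<\ell\}$, and put
$$
Z_s=\pair{u,\p_tf_s}\pair{u,\Box_gh_s}-c.
$$
Let $\F_s$ be the completed $\sigma$-algebra generated by the variables $\pair{W,\psi}$, where $\psi\in L^2$ vanishes for $t>s$.

\begin{lemma}\label{lem:martingale}
For $s\ge1$ the variable $Z_s$ is $\F_{s+\ell}$-measurable, $\expec(Z_s\mid\F_s)=0$, and $\expec Z_s^2\le Cs$.
\end{lemma}
\begin{proof}
Let $v=v^{\p_tf}=\p_tv^f$. By \eqref{eq:duality}, $Z_s=A_sB_s-c$, where $A_s=\pair{W,\chi v_s}$ and $B_s=\pair{W,\kappa h_s}$. Both $v_s$ and $h_s$ vanish for $t>s+\ell$, which gives the measurability. Integrating by parts,
$$
\expec A_sB_s=\langle v,\kappa^2h\rangle=\langle v,\Box_gw^{\kappa^2h}\rangle=\langle\p_tf,w^{\kappa^2h}\rangle=c.
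$$
Split $A_s=A_s'+A_s''$ by restricting $\chi v_s$ to $\{t<s\}$ and to $\{t>s\}$. Then $A_s'$ is $\F_s$-measurable. The pair $(A_s'',B_s)$ is independent of $\F_s$, because $h_s=0$ for $t<s$. Therefore
$$
\expec(A_sB_s\mid\F_s)=A_s'\,\expec B_s+\expec A_s''B_s=\expec A_sB_s=c.
$$
By \eqref{eq:energy}, $\norm{v(t)}_{L^2(N)}$ is bounded. Since $\kappa$ is bounded, $\expec A_s^2\le C(s+\ell)$. The variance of $B_s$ is constant, and the two variables are jointly Gaussian. Thus $\expec Z_s^2\le3\,\expec A_s^2\,\expec B_s^2\le Cs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stability}]
For $j\ge2$ set
$$
\xi_j=\int_{j\ell}^{(j+1)\ell}\frac{Z_s}{s\log s}\,ds,\qquad\xi_j^*=\int_{j\ell}^{(j+1)\ell}\frac{|Z_s|}{s\log s}\,ds.
$$
By Lemma \ref{lem:martingale}, $\expec(\xi_j^*)^2\le C/(j\log^2j)$, which is summable. In particular $\xi_j^*\to0$ almost surely. Moreover, $\xi_j$ is $\F_{(j+2)\ell}$-measurable and $\expec(\xi_j\mid\F_{j\ell})=0$. The partial sums of $\xi_j$ over even $j$, and those over odd $j$, are therefore martingales bounded in $L^2$. They converge almost surely, and hence so does
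$$
I(T)=\int_2^T\frac{Z_s}{s\log s}\,ds\qquad\text{as }T\to\infty.
$$
If $b$ increases to infinity, then $\int_2^Tb\,dI=o(b(T))$ by Kronecker's lemma. Taking $b(s)=\log s$ and $b(s)=s\log s$, we obtain
$$
\int_2^T\frac{Z_s}s\,ds=o(\log T),\qquad\int_2^TZ_s\,ds=o(T\log T).
$$
The claim follows, since an integration by parts gives
$$
\int_1^T\big(\pair{C_r,\p_tf\otimes\Box_gh}-c\big)\frac{dr}r=\int_0^1Z_s\,ds+\int_1^T\frac{Z_s}s\,ds-\frac1T\int_0^TZ_s\,ds.\qedhere
$$
\end{proof}

The other two statistics rely on a standard law of large numbers.

\begin{lemma}\label{lem:average}
Let $\psi_j\in L^2(\R\times N;\C)$, $j\ge1$, have the common norm $\sigma$, and suppose that
$$
|\langle\psi_j,\overline{\psi_l}\rangle|+|\pair{\psi_j,\psi_l}|\le C(1+|j-l|)^{-1}.
$$
If the random variables $X_j$ satisfy $\sum_j\expec|X_j-\pair{W,\psi_j}|^2<\infty$, then $J^{-1}\sum_{j\le J}|X_j|^2\to\sigma^2$ almost surely.
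\end{lemma}
\begin{proof}
Let $G_j=\pair{W,\psi_j}$. By the Isserlis formula, the covariance of $|G_j|^2$ and $|G_l|^2$ is $|\langle\psi_j,\overline{\psi_l}\rangle|^2+|\pair{\psi_j,\psi_l}|^2$. So $J^{-1}\sum_{j\le J}|G_j|^2$ has mean $\sigma^2$ and variance $O(1/J)$. It converges to $\sigma^2$ almost surely along $J=m^2$ by the Borel--Cantelli lemma, and then along all $J$ because the terms are non-negative. Finally $\sum_j|X_j-G_j|^2<\infty$ almost surely, and the triangle inequality in $\ell^2$ concludes the proof.
\end{proof}

To use Theorem \ref{th:stability} we must first find $\Box_g$ on a part of $\Src$.

\begin{proposition}\label{prop:local}
Let $U\subset\Src$ be a coordinate patch and let $a\in C_0^\infty((1,2)\times U)$ be real. Let either $\varphi=t$ and $p=-1$, or $\varphi=\xi\cdot x$ and $p=|\xi|_g^2$, where $\xi\in\R^n\setminus0$. Put $X_j=j^2\int u\,ae^{ij\varphi}\,dt\,dx$. Then, almost surely,
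$$
\lim_{J\to\infty}\frac1J\sum_{j\le J}|X_j|^2=\int\frac{\kappa^2a^2}{|g|^{1/2}p^2}\,dt\,dx.
$$
\end{proposition}
\begin{proof}
We have $\Box_g(be^{ij\varphi})=e^{ij\varphi}(j^2pb+j\mathcal Lb+\Box_gb)$, with a first order operator $\mathcal L$ that does not depend on $j$. Define
$$
b_0=\frac a{|g|^{1/2}p},\qquad b_1=-\frac{\mathcal Lb_0}p,\qquad b_2=-\frac{\mathcal Lb_1+\Box_gb_0}p,
$$
and $h^{(j)}=(b_0+j^{-1}b_1+j^{-2}b_2)e^{ij\varphi}$. Then
$$
\Box_gh^{(j)}=j^2|g|^{-1/2}ae^{ij\varphi}+r_j,
$$
where $r_j$ is supported in $\supp a$ and $\norm{r_j}_{L^2}=O(1/j)$. By \eqref{eq:duality},
$$
X_j=\langle W,\kappa h^{(j)}\rangle-\pair{W,\chi v^{r_j}}.
$$
With $\psi_j=\kappa b_0e^{ij\varphi}$, the estimate \eqref{eq:energy} gives $\expec|X_j-\pair{W,\psi_j}|^2=O(j^{-2})$. Since $d\varphi\ne0$, an integration by parts shows that $\int\kappa^2b_0^2e^{im\varphi}dt\,dV_g=O((1+|m|)^{-1})$. Taking $m=j\pm l$, we see that Lemma \ref{lem:average} applies.
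\end{proof}

The last statistic is the average power of the record after a band-pass filter. Suppose that $(N,g)$ has a Euclidean end, and let $R(z)=(-\Delta_g-z^2)^{-1}$ for $\im z>0$. Between cut-off functions, $R(z)$ continues holomorphically to a neighborhood of $(0,\infty)$. This is well known, and it is reproved in Lemma \ref{lem:sheets}. Fix $\theta\in C_0^\infty((-1,1))$ with $\theta=1$ near $0$.

\begin{proposition}\label{prop:band}
Consider a model with a Euclidean end and with $\kappa\in C_0^\infty(N)$. Let $\phi\in C_0^\infty(\Src;\C)$ and $\eta\in C_0^\infty((0,\infty))$, and put
$$
\vartheta(t)=\int e^{ikt}\eta(k)\,dk,\qquad X_j=\pair{u,\ \theta(t/j-1)\,\vartheta(t-j)\,\phi(x)}.
$$
Then, almost surely,
$$
\lim_{J\to\infty}\frac1J\sum_{j\le J}|X_j|^2=2\pi\int|\eta(k)|^2\norm{\kappa R(k)\phi}_{L^2(N)}^2dk.
$$
\end{proposition}
\begin{proof}
Let $v=v^{\vartheta\phi}$. If we insert the factor $e^{-\epsilon(s-t)}$ in \eqref{eq:duhamel}, the integral becomes $\int e^{ikt}\eta(k)R(k+i\epsilon)\phi\,dk$. Letting $\epsilon\to0$, we find
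$$
\kappa v(t)=\int e^{ikt}\eta(k)\,\kappa R(k)\phi\,dk.
$$
Thus $\kappa v$ is a Schwartz function of $t$ with values in $L^2(N)$. Its translates $\psi_j(t)=\kappa v(t-j)$ satisfy the hypothesis of Lemma \ref{lem:average}. By Plancherel's theorem, $\sigma^2$ is the claimed limit.

Let $r_j=(1-\theta(t/j))\vartheta(t)\phi$. By \eqref{eq:duality},
$$
X_j-\pair{W,\psi_j}=-\pair{W,(1-\chi_0)\psi_j}-\pair{W,\chi\,v^{r_j}(\cdot-j)}.
$$
The norm of $(1-\chi_0)\psi_j$ decays faster than any power of $j$. For every $M$ we have $\norm{r_j(s)}\le C_Mj^{-M}(1+|s|)^{-M}$. By \eqref{eq:energy}, the norm of $v^{r_j}$ in $L^2((-j,\infty)\times N)$ also decays faster than any power of $j$. So Lemma \ref{lem:average} applies.
\end{proof}

\section{Reduction to deterministic inverse problems}\label{sec:reduction}

Fix a countable base of coordinate patches $U\subset\Src$. In each space of test functions that appears below, fix a countable sequentially dense subset. These choices depend only on $\Src$.

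\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Omega_\M$ be the event on which Theorem \ref{th:stability} and Proposition \ref{prop:local} hold for all the chosen patches, all the chosen test functions supported over them, and all rational $\xi$. It has probability one. Suppose that two models give the same correlations at points $\omega_j\in\Omega_{\M_j}$.

By \eqref{eq:sign}, the limits in Proposition \ref{prop:local} agree. Varying $a$, we see that the functions
$$
\kappa^2|g|^{-1/2}\qquad\text{and}\qquad\kappa^2|g|^{-1/2}|\xi|_g^{-4}
$$
are the same for both models on every patch. Choose a patch $U$ of the base on which $\kappa_1$ has no zeros. The quotient of the two functions gives $g_1=g_2$ on $U$, and then $\kappa_1^2=\kappa_2^2>0$ on $U$.

For $f$ and $h$ supported over $U$, the left-hand side in Theorem \ref{th:stability} is now the same for both models. By density,
$$
\pair{(\Lambda_U^{(1)}-\Lambda_U^{(2)})(\kappa_1^2h),\p_tf}=0,\qquad f,h\in C_0^\infty((0,\infty)\times U).
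$$
The first factor is thus independent of $t$, and it vanishes for small $t$. As $\kappa_1$ has no zeros on $U$, we get $\Lambda_U^{(1)}=\Lambda_U^{(2)}$. Theorem \ref{th:HLOS} provides the isometry.
\end{proof}

Theorem \ref{th:hidden} reduces to the following statement.

\begin{theorem}\label{th:deterministic}
Let $n\ge2$ be even and let $\Src\subset E$ be open and non-empty. For $j=1,2$, let $(N_j,g_j)$ be connected with the Euclidean end $E$, and let $\kappa_j\in C_0^\infty(N_j)$ be real, $\kappa_j\not\equiv0$. Suppose that
\begin{equation}\label{eq:density}
\norm{\kappa_1R_1(k)\phi}_{L^2(N_1)}=\norm{\kappa_2R_2(k)\phi}_{L^2(N_2)},\qquad\phi\in C_0^\infty(\Src;\C),
\end{equation}
for all $k$ in a non-empty open interval $I\subset(0,\infty)$. Then $(N_1,g_1)$ and $(N_2,g_2)$ are isometric.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:hidden}]
Let $\Omega_\M$ be the event on which Proposition \ref{prop:band} holds for all the chosen $\phi$ and $\eta$. Both metrics are Euclidean on $\Src$. So by \eqref{eq:sign}, equal correlations give equal limits in that proposition. Density and continuity yield \eqref{eq:density} for all $k>0$, and Theorem \ref{th:deterministic} applies.
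\end{proof}

\section{The deterministic problem with a Euclidean end}\label{sec:deterministic}

The idea of the proof of Theorem \ref{th:deterministic} is as follows. In even dimensions, continuing the resolvent around $z=0$ leaves the equation unchanged but changes the radiation condition. The data therefore tell us what would be observed under infinitely many radiation conditions, and by interpolation under all of them. The poles of this family do not depend on $\kappa$, and they reveal the scattering matrix.

Throughout, $(N,g)$ has the Euclidean end $E$. We fix $k>0$ and write $P=-\Delta_g-k^2$. The dimension $n\geq 2$ is arbitrary unless stated otherwise.

\subsection{Radiation conditions and the sheets of the resolvent}

Let $(\Theta_p)$ be a real orthonormal basis of spherical harmonics on $S^{n-1}$, with degrees $l_p$. Put $\nu=n/2-1$ and $\nu_p=l_p+\nu$. Suppose that $y\in C^\infty(N)$ and that $Py$ has compact support. For large $r$,
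$$
y_p(r):=\int_{S^{n-1}}y(r\hat x)\Theta_p(\hat x)\,d\hat x=r^{-\nu}\big(\alpha_pJ_{\nu_p}(kr)+\beta_pY_{\nu_p}(kr)\big).
$$
This defines sequences $\alpha(y)$ and $\beta(y)$. If both are zero, then $y$ vanishes near infinity. For two such functions we apply Green's formula on the part of $N$ bounded by a large sphere. With Parseval's identity and the Wronskian in \eqref{eq:bessel}, this gives
\begin{equation}\label{eq:green}
\int_N(\tilde y\,Py-y\,P\tilde y)\,dV_g=\frac2\pi\sum_p\big(\alpha_p(y)\beta_p(\tilde y)-\beta_p(y)\alpha_p(\tilde y)\big),
\end{equation}
where the series converges absolutely.

We say that $y$ satisfies the \emph{radiation condition} $\zeta\in\C$ if $\alpha(y)=\zeta\beta(y)$. Formula \eqref{eq:green} has two consequences.
\begin{enumerate}[(a)]
\item If $y$ and $\tilde y$ satisfy the same radiation condition, then $\int\tilde yPy=\int yP\tilde y$.
\item If $Py=0$ and $y$ satisfies a non-real radiation condition $\zeta$, then $y=0$.
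\end{enumerate}
For (b), take $\tilde y=\bar y$ to get $(\zeta-\bar\zeta)\sum|\beta_p|^2=0$. Then $y$ vanishes near infinity, and hence everywhere by unique continuation.

By Theorem \ref{th:continuation}, $R(z)$ continues meromorphically to the Riemann surface of the logarithm.

\begin{lemma}\label{lem:sheets}
Let $m\in\{0,1\}$, or let $n$ be even and $m\in\Z$. Then $R(z)$ has no pole at $z=ke^{i\pi m}$. For $f\in C_0^\infty(N)$, the function $R(ke^{i\pi m})f$ is the unique solution of $Py=f$ with the radiation condition $i(2m-1)$.
\end{lemma}
\begin{proof}
Let $y=R(z)f$ and $h_p(r)=r^{-\nu}H^{(1)}_{\nu_p}(zr)$. For $0<\arg z<\pi$ we have $y\in L^2(N)$, so $y_p$ is a multiple of $h_p$ beyond the support of $f$. In other words, $y_p(r)h_p(r')=y_p(r')h_p(r)$ for $r,r'>r_0$, with $r_0$ independent of $z$ and $p$. This identity and the equation $(-\Delta_g-z^2)y=f$ persist under continuation. By \eqref{eq:bessel} and \eqref{eq:hankel}, at $z=ke^{i\pi m}$ the function $h_p$ is a non-zero multiple of
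$$
r^{-\nu}\big((1-2m)J_{\nu_p}(kr)+iY_{\nu_p}(kr)\big).
$$
If $R(z)f$ had a pole at this point, its leading Laurent coefficient would solve $Py=0$ with the radiation condition $i(2m-1)$. This contradicts (b). As $f$ is arbitrary, $R(z)$ has no pole there. The value $R(ke^{i\pi m})f$ has the stated properties, and it is unique by (b).
\end{proof}

In particular, $R(k)$ corresponds to $\zeta=-i$, and
\begin{equation}\label{eq:conj}
\overline{R(k)f}=R(ke^{i\pi})\bar f.
\end{equation}

\subsection{The scattering matrix}

For $a\in\ell^2$ put
$$
e_0(a)=\sum_pa_pr^{-\nu}J_{\nu_p}(kr)\Theta_p.
$$
By the bound in \eqref{eq:bessel}, the terms and their derivatives decay faster than any power of $l_p$, locally uniformly in $E$. So $e_0$ is a compact operator from $\ell^2$ to $C^j(K)$ for every $j$ and every compact $K\subset E$. Fix $\psi\in C^\infty(N)$ that vanishes near $N_0$ and equals $1$ near infinity, and define
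\begin{equation}\label{eq:e}
\phi_a=P(\psi e_0(a))\in C_0^\infty(E),\qquad e(a)=\psi e_0(a)-R(k)\phi_a.
\end{equation}
Then $e(a)$ solves $Py=0$ and $\alpha(y)+i\beta(y)=a$. By (b), it is the only such function. The map $e:\ell^2\to L^2_{loc}(N)$ is continuous. We set
$$
\Phi f=\beta(R(k)f),\qquad Ba=\beta(e(a)),\qquad S=1-2iB.
$$
Applying \eqref{eq:green} to $y=R(k)f$ and $\tilde y=e(a)$, we get
\begin{equation}\label{eq:Phi}
\sum_p(\Phi f)_p\,a_p=-\frac\pi2\int_Nf\,e(a)\,dV_g.
\end{equation}
Hence $\Phi$ is bounded from $L^2(K)$ to $\ell^2$ for every compact $K\subset N$. As $Ba=-\Phi\phi_a$, the operator $B$ is compact on $\ell^2$.

For $\tau\in\R$ let $V_\tau=\ker(B-(\tau+i)^{-1})$, and let $\Pi_\tau$ be the orthogonal projection onto $V_\tau$.

\begin{lemma}\label{lem:B}
The operator $S$ is unitary, and $\overline{e(a)}=e(\overline{Sa})$. The set of $\tau$ with $V_\tau\neq0$ is discrete, the spaces $V_\tau$ are finite dimensional and mutually orthogonal, and
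$$
B=\sum_\tau(\tau+i)^{-1}\Pi_\tau.
$$
Each $V_\tau$ is invariant under complex conjugation. If $a\in V_\tau$ is real, then so is the function $(\tau+i)e(a)$.
\end{lemma}
\begin{proof}
The function $y=e(a)$ has $\alpha+i\beta=a$ and $\alpha-i\beta=Sa$. The formula for $\overline{e(a)}$ follows by uniqueness. By \eqref{eq:green} with $\tilde y=\bar y$, we have $\norm{Sa}=\norm a$. An isometry that differs from the identity by a compact operator is unitary, so $B$ is compact and normal. For $b\ne0$, the equation $|1-2ib|=1$ is equivalent to $\im(1/b)=1$. The spectral theorem now gives the decomposition of $B$.

If $a\in V_\tau$, then $y=(\tau+i)e(a)$ has $\beta(y)=a$ and $\alpha(y)=\tau a$. By uniqueness, $\bar y=(\tau+i)e(\bar a)$. Comparing $\beta$ on both sides gives $\bar a\in V_\tau$. If $a$ is real, the same identity reads $\bar y=y$.
\end{proof}

\begin{lemma}\label{lem:scattering}
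If two manifolds with the Euclidean end $E$ have the same operator $B$ for every $k>0$, then they are isometric.
\end{lemma}
\begin{proof}
The functions $e_1(a)$ and $e_2(a)$ solve the Euclidean Helmholtz equation on $E$ and have the same $\alpha$ and $\beta$. So they coincide on $E$. Let $f\in C_0^\infty(E)$. By \eqref{eq:Phi}, $\Phi_1f=\Phi_2f$. The difference $R_1(k)f-R_2(k)f$ therefore solves the Helmholtz equation on $E$ with $\alpha=\beta=0$, and it vanishes on $E$. By analytic continuation, $R_1(i\sigma)f=R_2(i\sigma)f$ on $E$ for all $\sigma>0$.

The Laplace transform in time of $w^h$ is $R(i\sigma)$ applied to that of $h$. Hence $\Lambda_E^{(1)}=\Lambda_E^{(2)}$, and Theorem \ref{th:HLOS} applies.
\end{proof}

We can now solve $Py=f$ with any non-real radiation condition $\zeta$. The function $y=R(k)f+e(a)$ has $\alpha+i\beta=a$ and $\beta=\Phi f+Ba$. It satisfies the condition exactly when $a=(\zeta+i)(\Phi f+Ba)$. The solution operator is thus
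\begin{equation}\label{eq:Rzeta}
R_\zeta f=R(k)f+e(M(\zeta)\Phi f),\qquad M(\zeta)=(\zeta+i)\big(1-(\zeta+i)B\big)^{-1}.
\end{equation}
By (a), $R_\zeta$ is symmetric for the bilinear pairing.

The operator $M(\zeta)$ acts on $\ker B$ as $\zeta+i$, and on $V_\tau$ as $(\zeta+i)(\tau+i)/(\tau-\zeta)$. So it is meromorphic on $\C$, and its poles are real and simple. Since $|\tau+i|\le|\tau-\zeta|+|\zeta+i|$, we have
\begin{equation}\label{eq:M}
\operatorname*{Res}_{\zeta=\tau}M(\zeta)=-(\tau+i)^2\Pi_\tau,\qquad\norm{M(\zeta)}\le2|\zeta+i|^2\quad\text{for }\im\zeta\ge1.
\end{equation}

\subsection{Reconstruction of the scattering matrix from the spectral density}

Let $\kappa\in C_0^\infty(N)$ be real, $\kappa\not\equiv0$. For $\phi,\phi'\in C_0^\infty(\Src;\C)$, define the meromorphic function
\begin{equation}\label{eq:F}
F(\zeta)=\int_N\kappa^2\,(R_\zeta\phi)(R_{\zeta+2i}\phi')\,dV_g=\int_\Src\phi\,R_\zeta\big(\kappa^2R_{\zeta+2i}\phi'\big)\,dx.
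\end{equation}

\begin{lemma}\label{lem:interpolation}
Under the hypotheses of Theorem \ref{th:deterministic}, $F_1=F_2$ on $\C$ for all $k>0$ and all $\phi,\phi'$.
\end{lemma}
\begin{proof}
The functions
$$
\Gamma_j(z)=\int_{N_j}\kappa_j^2\,(R_j(z)\phi)(R_j(ze^{i\pi})\phi')\,dV_{g_j}
$$
are meromorphic on the Riemann surface of the logarithm. By \eqref{eq:conj} and the polarization of \eqref{eq:density}, they agree on $I$. Hence they agree everywhere. Evaluating at $z=ke^{i\pi m}$ and using Lemma \ref{lem:sheets}, we see that $G=F_1-F_2$ vanishes at $\zeta=i(2m-1)$ for every $m\in\Z$.

By \eqref{eq:M}, the function $(\zeta+2i)^{-4}G(\zeta+i)$ is holomorphic and bounded for $\im\zeta>0$. It vanishes at $2i,4i,6i,\dots$, and these points violate the Blaschke condition \eqref{eq:blaschke}. So $G=0$.
\end{proof}

It remains to check that the unknown $\kappa$ cannot cancel any pole of $R_\zeta$. For $\tau\in\R$ consider the subspace
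$$
D_\tau=\big\{\Pi_\tau\Phi(\kappa^2R_{\tau+2i}\phi'):\ \phi'\in C_0^\infty(\Src;\C)\big\}\subset V_\tau,
$$
and let $D_\tau^c$ be its complex conjugate.

\begin{lemma}\label{lem:nocancel}
We have $V_\tau=D_\tau+D_\tau^c$.
\end{lemma}
\begin{proof}
Both sides are invariant under conjugation. It is therefore enough to show that a real $a\in V_\tau$ orthogonal to $D_\tau$ is zero. By Lemma \ref{lem:B}, $y=(\tau+i)e(a)$ is real. Put $\tilde y=R_{\tau+2i}(\kappa^2y)$. By \eqref{eq:Phi} and symmetry,
$$
0=\int_Ny\,\kappa^2R_{\tau+2i}\phi'\,dV_g=\int_\Src\phi'\,\tilde y\,dx
$$
for all $\phi'$. So $\tilde y=0$ on $\Src$.

Since $P\tilde y=\kappa^2y$ is real, $\im\tilde y$ solves the homogeneous equation on all of $N$. It vanishes on $\Src$, and hence everywhere. Thus $\alpha(\tilde y)$ and $\beta(\tilde y)$ are real. But $\alpha(\tilde y)=(\tau+2i)\beta(\tilde y)$, so both are zero. Now \eqref{eq:green} gives
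$$
\int_N\kappa^2y^2\,dV_g=\int_Ny\,P\tilde y\,dV_g=0.
$$
So $y$ vanishes on the non-empty open set $\{\kappa\ne0\}$. By unique continuation $y=0$, and $a=\beta(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:deterministic}]
Fix $k>0$ and $\tau\in\R$. The factor $R_{\zeta+2i}$ in \eqref{eq:F} is holomorphic near $\zeta=\tau$. By \eqref{eq:Rzeta} and \eqref{eq:M},
$$
\operatorname*{Res}_{\zeta=\tau}F_j=-(\tau+i)^2\int_\Src\phi\,e_j(a_j)\,dx,\qquad a_j=\Pi_{j,\tau}\Phi_j(\kappa_j^2R_{j,\tau+2i}\phi').
$$
Lemma \ref{lem:interpolation} gives $e_1(a_1)=e_2(a_2)$ on $\Src$. Both functions are real analytic on the connected set $E$, so they agree on $E$. Comparing $\alpha+i\beta$, we get $a_1=a_2$.

The two models thus have the same space $D_\tau$, and by Lemma \ref{lem:nocancel} the same $V_\tau$. As $\tau$ is arbitrary, Lemma \ref{lem:B} gives $B_1=B_2$. This holds for every $k>0$, and Lemma \ref{lem:scattering} completes the proof.
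\end{proof}

For odd $n$ the resolvent is single valued in $z$. Only the conditions $\zeta=\pm i$ occur, and the proof of Lemma \ref{lem:interpolation} breaks down. If expectations are available, the switching on of the noise supplies what is missing.

\begin{proof}[Proof of Proposition \ref{prop:odd}]
Letting $T\to0$ in $\expec C_T$, we see that $\langle\chi v^f,\chi v^h\rangle$ is the same for both models when $f,h\in C_0^\infty((0,\infty)\times\Src)$. By \eqref{eq:energy},
$$
\|\chi v^f\|_{L^2}\le C\int_0^\infty s^{3/2}\norm{f(s)}ds.
$$
So the equality extends to $f=e^{-\sigma t}\phi$ and $h=e^{-\sigma't}\phi'$, where $\sigma,\sigma'>0$ and $\phi,\phi'\in C_0^\infty(\Src;\C)$. For these sources $v^f=e^{-\sigma t}R(i\sigma)\phi$ and $v^h=e^{-\sigma't}R(i\sigma')\phi'$. Consequently
\begin{equation}\label{eq:twofreq}
\int_N\kappa^2\,(R(z)\phi)(R(z')\phi')\,dV_g
\end{equation}
is the same for both models when $z$ and $z'$ lie on the positive imaginary axis. By analytic continuation this remains true for $z=k$ and $z'\in\{k,ke^{i\pi}\}$.

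Since $\kappa=0$ on $E$, the function $R(z)(\kappa^2R(z')\phi')$ is real analytic on $E$. By symmetry, the equality of \eqref{eq:twofreq} therefore extends to all $\phi\in C_0^\infty(E)$, and then in the same way to all $\phi'\in C_0^\infty(E)$.

Let $Q_j(a,a')=\int\kappa_j^2e_j(a)e_j(a')\,dV_{g_j}$. On $\supp\kappa$ we have, by \eqref{eq:e}, \eqref{eq:conj} and Lemma \ref{lem:B},
$$
R(k)\phi_a=-e(a),\qquad R(ke^{i\pi})\overline{\phi_a}=-e(\overline{Sa}).
$$
Thus $Q_1=Q_2$ and $Q_1(a,\overline{S_1a'})=Q_2(a,\overline{S_2a'})$ for all $a,a'\in\ell^2$. Put $b=\overline{S_1a'}-\overline{S_2a'}$ and take $a=\overline{S_1b}$. Then
$$
0=Q_1(a,b)=\int\kappa_1^2|e_1(b)|^2\,dV_{g_1},
$$
so $b=0$ by unique continuation. Hence $S_1=S_2$ for every $k>0$, and Lemma \ref{lem:scattering} applies.
\end{proof}

\section{A counterexample}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{th:counter}]
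Choose $b\in C_0^\infty(\R)$, $b\ge0$, with $\{b>0\}=(0,1)$ and $b(r)\not\equiv b(1-r)$. On $N=\R\times S^{n-1}$ let $g_j=dr^2+q_j(r)^2g_{S^{n-1}}$, where
$$
q_1=1+b(r)+b(r-2)+b(r-5),\qquad q_2=1+b(r)+b(r-3)+b(r-5).
$$
Each metric has three equal bumps. The gaps between them have lengths $(L_1,L_2)=(1,2)$ and $(2,1)$, respectively. Let $\Src=\{r>6\}$, and let $\kappa\not\equiv0$ have compact support in $\{r<0\}$. Given a white noise $W_1$ for $g_1$, we define one for $g_2$ by $\pair{W_2,\psi}=\langle W_1,(q_2/q_1)^{(n-1)/2}\psi\rangle$. The two noises coincide on $\{r<0\}$.

We first show that the records agree. By \eqref{eq:duality}, it suffices to prove that $v_1^f=v_2^f$ on $\{r<0\}$ whenever $f$ is supported in $\{r>6\}$. Reverse time, take the Laplace transform with parameter $\sigma>0$, and separate variables. For an eigenvalue $\mu$ of $-\Delta_{S^{n-1}}$ we obtain the operator
$$
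-q^{1-n}\p_rq^{n-1}\p_r+\mu q^{-2}+\sigma^2.
$$
Let $\gamma=\sqrt{\mu+\sigma^2}$, and describe a solution $y$ of the homogeneous equation by the pair $\frac12(y+y'/\gamma,\ y-y'/\gamma)$. A gap of length $L$ then has the transfer matrix $D_L=\operatorname{diag}(e^{\gamma L},e^{-\gamma L})$. Every bump has the same transfer matrix $A=(a_{il})$. The transfer matrix from $r=0$ to $r=6$ is $AD_{L_2}AD_{L_1}A$, and its upper left entry is
$$
d=a_{11}^3e^{\gamma(L_1+L_2)}+2a_{11}a_{12}a_{21}\cosh(\gamma(L_1-L_2))+a_{12}a_{21}a_{22}e^{-\gamma(L_1+L_2)}.
$$
We have $d\ne0$ because the operator is positive. Its Green's function for $r<0$ and $r'>6$ is $e^{\gamma(r-r'+6)}/(2\gamma d)$. As $d$ is symmetric in $L_1$ and $L_2$, the records agree.

Next we show that the manifolds are not isometric. A unit speed geodesic satisfies $\dot r^2=1-c^2/q^2$, where $c$ is its angular momentum. The distance between two points is at most $|r-r'|+C$. So the geodesics that minimize distance for all times are exactly the radial lines, for which $c=0$. An isometry must therefore send $\p_r$ to $\pm\p_r$, and the coordinate $r$ to $\pm r+r_0$. Comparing the volumes of the level sets of $r$, we get $q_2(\pm r+r_0)=q_1(r)$. The sets $\{q_j>1\}$ force this map to be $r\mapsto6-r$. But then $b(r)=b(1-r)$ for all $r$, a contradiction.
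\end{proof}

\section{Appendix}

We state here the results quoted above.

\begin{theorem}[{\cite[Theorem 2]{HLOS}}]\label{th:HLOS}
Let $(N_1,g_1)$ and $(N_2,g_2)$ be smooth, connected, complete Riemannian manifolds of dimension $n\ge2$, both containing $U\ne\emptyset$ as an open submanifold. If $\Lambda_U^{(1)}=\Lambda_U^{(2)}$, then they are isometric.
\end{theorem}

\begin{theorem}[\cite{SZ}, {\cite[Chapter 4]{DZ}}]\label{th:continuation}
Let $(N,g)$ have a Euclidean end. Then $R(z):L^2_{comp}(N)\to H^2_{loc}(N)$ continues meromorphically from $\{0<\arg z<\pi\}$ to the Riemann surface of the logarithm. For odd $n$ the continuation is a single valued function of $z$.
\end{theorem}

By unique continuation we mean that a solution of $(\Delta_g+k^2)y=0$ on a connected manifold is zero if it vanishes on a non-empty open set \cite{Aro}.

For $x>0$ and $\mu\ge0$, the Bessel functions satisfy \cite[Chapter 10]{DLMF}
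\begin{equation}\label{eq:bessel}
J_\mu Y_\mu'-J_\mu'Y_\mu=\frac2{\pi x},\qquad|J_\mu(x)|\le\frac{(x/2)^\mu}{\Gamma(\mu+1)},\qquad H^{(1)}_\mu=J_\mu+iY_\mu,
\end{equation}
and
\begin{equation}\label{eq:hankel}
\begin{aligned}
H^{(1)}_\mu(xe^{i\pi})&=e^{-i\pi\mu}\big(-J_\mu(x)+iY_\mu(x)\big),\\
H^{(1)}_\mu(xe^{i\pi m})&=(-1)^{m\mu}\big((1-2m)J_\mu(x)+iY_\mu(x)\big)\quad\text{if }\mu,m\in\Z.
\end{aligned}
\end{equation}

Finally, the zeros $\zeta_m$ of a bounded holomorphic function on $\{\im\zeta>0\}$ that is not identically zero satisfy the Blaschke condition \cite[Chapter II]{Gar}
\begin{equation}\label{eq:blaschke}
\sum_m\frac{\im\zeta_m}{1+|\zeta_m|^2}<\infty.
\end{equation}

\end{document}
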